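\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\nn{\mathbf{n}}

\begin{document}

\title{Self-coverings and virtually cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperbolic virtual cosmetic surgery conjecture, formulated by K.~Boyle after a question of T.~Lidman and C.~Manolescu, predicts that no Dehn surgery on a hyperbolic knot in $S^3$ is a nontrivial covering space of another. We prove it for all but finitely many alternating knots, and for all sufficiently highly twisted knots. We also show that the same statement for arbitrary one-cusped hyperbolic manifolds is false, by constructing counterexamples of arbitrarily large degree. Both results come from studying closed $3$-manifolds that cover themselves.
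\end{abstract}

\section{Introduction}

In \cite[Question 1.15]{LM}, T.~Lidman and C.~Manolescu asked when one Dehn surgery on a knot can cover another surgery on the same knot. In degree one this is the cosmetic surgery problem; a proof of the purely cosmetic surgery conjecture for knots in $S^3$ was recently announced in \cite{OA}. In higher degree, K.~Boyle \cite{Bo} classified the covers between surgeries on a torus knot, of which there are many, and proposed that hyperbolic knots have none.

\begin{conj}[Boyle]
If $K\subset S^3$ is a hyperbolic knot and $r,r'\in\qq$ are distinct, then there is no covering map $S^3_{r'}(K)\to S^3_r(K)$ of degree greater than one.
\end{conj}

Boyle verified the conjecture for knots with at most eight crossings. Using the volume estimate of D.~Futer, E.~Kalfagianni and J.~Purcell \cite{FKP}, he also showed that on any hyperbolic knot at most $32$ slopes $r$ can occur in a counterexample. The point is that surgery along $r$ would have to destroy more than half of the volume, so $r$ would have to be short. This argument says nothing about the short slopes themselves.

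In this paper we treat the short slopes for two large classes of knots. We prove that the conjecture holds for all but finitely many hyperbolic alternating knots (Theorem~\ref{main}), and for all knots with sufficiently many crossings in each twist region of a suitable diagram (Corollary~\ref{twisted}). We also decide whether the conjecture extends from knots in $S^3$ to all one-cusped hyperbolic manifolds. It does not: if $d=4$, or $d$ is a prime not congruent to $1$ modulo $8$, then infinitely many such manifolds have two hyperbolic fillings related by a $d$-fold covering (Theorem~\ref{examples}). We know of no earlier examples in which the fillings are hyperbolic. We do not prove Boyle's conjecture for all knots, and our argument gives no bound on the finite set of alternating knots that it leaves out.

The two results share a mechanism. A closed manifold that covers itself, fixing a knot, can produce infinitely many covers between Dehn fillings. (Compare Q.~Ren's construction \cite{Re} of cosmetic surgeries from symmetries of cusped manifolds.) Conversely, we show that infinitely many alternating counterexamples would produce such a self-covering in the limit. The fact that the knots lie in $S^3$ forces this self-covering to have degree two and the manifold to have very small homology, and we show that this cannot happen.

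The paper is arranged as follows. Section~2 constructs the examples and proves the obstruction in degree two. Section~3 shows that the limits which arise from twisting are hyperbolic. Section~4 contains the proofs of the results on knots in $S^3$, apart from a computation for twist knots that is postponed to Section~5. Section~6 lists some remaining problems.

\section{Self-coverings and Dehn fillings}

\subsection{Review of hyperbolic Dehn filling}

All $3$-manifolds are compact, connected and orientable, and we use geometrization freely. A manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. In particular, a finite cover of $Y$ is hyperbolic if and only if $Y$ is. Covering maps are allowed to reverse orientation. We represent a slope on a torus $T$ by a primitive class in $H_1(T)$, and write $X(r)$, $X(r,s)$, and so on for Dehn fillings. A sequence of slopes \emph{diverges} if no slope occurs in it infinitely often.

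\begin{thm}[Thurston \cite{Th}]\label{thurston}
Let $X$ be hyperbolic. Every hyperbolic Dehn filling of $X$ has volume less than $\vol(X)$. Suppose that $Y_j$ is obtained by filling a fixed set of boundary tori of $X$, each along a divergent sequence of slopes. Then $Y_j$ is hyperbolic for large $j$, and $\vol(Y_j)\to\vol(X)$. The cores of the filling solid tori are isotopic to geodesics whose lengths tend to zero, and the lengths of all other primitive closed geodesics are bounded away from zero.
\end{thm}

The next lemma adapts to coverings an argument used for homeomorphisms in \cite{BHW}.

\begin{lem}\label{drill}
Let $X'$ and $N$ be hyperbolic manifolds with boundary. Let $Y_j'$ and $Y_j$ be obtained from them by filling every boundary torus along a divergent sequence of slopes, and suppose that $Y_j'$ is a $d$-fold cover of $Y_j$ for all $j$. Then there is a $d$-fold covering $\pi:X'\to N$ which, for infinitely many $j$, sends each filling class of $Y_j'$ to plus or minus a filling class of $Y_j$.

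For these $j$, the map $\pi$ extends to a covering $Y_j'\to Y_j$. The degree with which one core covers another equals the degree of $\pi$ on the corresponding boundary torus.
\end{lem}

\begin{proof}
By Mostow rigidity we may take the given coverings to be local isometries. Let $j$ be large. A component of the preimage of a core is at most $d$ times as long as that core, so it is a core by Theorem~\ref{thurston}. Likewise, the geodesic covered by a core is a core. Hence the covering restricts to a covering $\pi_j:X'\to N$ which takes filling classes to filling classes.

The group $\pi_1(N)$ has finitely many subgroups of index $d$, and $\mathrm{Out}(\pi_1(X'))$ is finite. So the $\pi_j$ induce only finitely many conjugacy classes of homomorphisms. Distinct boundary tori have non-conjugate, self-normalizing peripheral subgroups, so the conjugacy class determines the induced maps on the homology of the boundary tori. Let $\pi$ represent a class which occurs infinitely often. The last assertion holds because each filling curve is mapped with degree one.
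\end{proof}

\subsection{Covers between hyperbolic fillings}

\begin{thm}\label{examples}
Let $d=4$, or let $d$ be a prime with $d\not\equiv1\pmod 8$. There are infinitely many one-cusped hyperbolic manifolds $M$ with slopes $r\neq r'$ such that $M(r)$ and $M(r')$ are hyperbolic and $M(r')$ is a $d$-fold cover of $M(r)$.
\end{thm}

We begin with the matrices that the construction needs. Write $T^2=\rr^2/\zz^2$.

\begin{lem}\label{matrices}
For $d$ as above, there are $A\in SL_2(\zz)$ with $|\tr A|>2$, an integer matrix $P$, and a sign $\epsilon$ such that:
\begin{itemize}
\item $PA=A^\epsilon P$ and $\det P=\epsilon d$;
\item $A$ acts transitively on the nonzero elements of the kernel of $P:T^2\to T^2$.
\end{itemize}
\end{lem}

\begin{proof}
For $d=4$, take $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $P=2I$ and $\epsilon=1$. For $d$ prime, take $\epsilon=-1$ and
\[
P=\begin{pmatrix}0&d\\1&0\end{pmatrix},\qquad
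A=\begin{pmatrix}a&db\\-b&e\end{pmatrix},\qquad\text{where } ae+db^2=1 .
\]
Then $APA=P$. The kernel of $P$ is generated by $(0,1/d)$, and $A$ acts on it as multiplication by $e\equiv a^{-1}\pmod d$. So we need $a$ to be a primitive root modulo $d$.

For $d=2$, take $(a,b,e)=(7,2,-1)$. For odd $d$, it is enough to find a primitive root $a>0$ such that $d$ is a square modulo $a$. We can then choose a large $b$ with $db^2\equiv 1\pmod a$ and solve for $e$, and the trace will be less than $-2$.

Fix a primitive root $g$, and apply Dirichlet's theorem. If $d\equiv3\pmod4$, let $a$ be a prime with $a\equiv g\pmod d$ and $a\equiv3\pmod 4$. If $d\equiv5\pmod 8$, let $a=2a'$, where $a'$ is an odd prime with $2a'\equiv g\pmod d$. In both cases quadratic reciprocity shows that $d$ is a square modulo $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $Z$ be the quotient of $T^2\times\rr$ by $(x,t+1)\sim(Ax,t)$. The formula $f(x,t)=(Px,\epsilon t)$ defines a $d$-fold covering $f:Z\to Z$. Let $C\subset Z$ be the image of $\{0\}\times\rr$. By the transitivity in Lemma~\ref{matrices}, $f^{-1}(C)$ has exactly two components: $C$ itself, and a knot $C'$ which covers $C$ with degree $d-1$.

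Let $N$ be the exterior of $C$, and let $X$ be the exterior of $C'\cup C$, with boundary tori $T_0$ around $C'$ and $T_1$ around $C$. Since $N$ is a once-punctured torus bundle with $|\tr A|>2$, it is hyperbolic. The map $f$ restricts to a covering $X\to N$, so $X$ is hyperbolic too. If $r$ is the meridian of $C'$, then $X(r)=N$.

We claim that $f$ acts on $H_1(T_1)$ as multiplication by $\epsilon$. Identify $T_1$ with the mapping torus of $A$ acting on the circle of rays in $\rr^2$. The meridian $m$ of $C$ is sent to $\epsilon m$, because $\det P$ has sign $\epsilon$. The eigenrays of $A$ trace out disjoint closed curves which have nonzero algebraic intersection with $m$. Oriented by increasing $t$, they all represent one class $\delta$. Since $P$ permutes the eigenrays, $\delta$ is sent to $\epsilon\delta$. The classes $m$ and $\delta$ span $H_1(T_1;\qq)$, and the claim follows.

The image of $H_1(T_0)$ in $H_1(T_1)$ has index $d-1$ and contains $m$. It therefore consists of the classes $s$ with $s\cdot m\equiv0\pmod{d-1}$. Take any primitive $s\neq\pm m$ of this form, and let $r'\in H_1(T_0)$ be its preimage. Then $r'$ is primitive and $r'\ne\pm r$. Both filling classes of $X(r',s)$ are sent to $\pm s$, so $X\to N$ extends to a $d$-fold covering
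\[
X(r',s)\longrightarrow N(s)=X(r,s).
\]
Let $M$ be obtained from $X$ by filling only $T_1$, along $s$. For all but finitely many $s$, both $M$ and $M(r)=N(s)$ are hyperbolic, and hence so is $M(r')$. The volumes of these manifolds $M$ converge to $\vol(X)$ strictly from below, so infinitely many of them are distinct.
\end{proof}

When $d=4$, the manifold $N$ is the exterior of the figure-eight knot, and the manifolds $M(r)$ are its $p/q$ surgeries with $3\mid p$.

\subsection{An obstruction in degree two}

We now show that for $d=2$ the situation just described cannot occur when $X$ is a link exterior in $S^3$. We use the following consequence of geometrization and the work of S.~Wang, Y.-Q.~Wu and F.~Yu.

\begin{thm}[\cite{WW,YW}]\label{selfcover}
A closed irreducible $3$-manifold which covers itself with degree greater than one is finitely covered by a torus bundle over $S^1$ or by the product of a surface with $S^1$.
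\end{thm}

Such a manifold $Z$ is aspherical, and is modelled on $\mathrm{Sol}$, $\mathrm{Nil}$, $\mathbb{E}^3$ or $\mathbb{H}^2\times\rr$. Hence (see \cite{Sc}) it is of one of the following types.
\begin{itemize}
\item[(a)] $Z$ is a torus bundle.
\item[(b)] $Z$ is a rational homology sphere which is the union of two twisted $I$-bundles over the Klein bottle. In this case $16$ divides $|H_1(Z)|$.
\item[(c)] $Z$ is Seifert fibered, and either the base orbifold is Euclidean, or it is hyperbolic and the Euler number $e$ is zero.
\end{itemize}
In type (c), let $\alpha_i$ be the orders of the cone points. If the base is a sphere, then $|H_1(Z)|=|e|\prod\alpha_i$ when $e\ne0$, while $Z$ fibers over $S^1$ when $e=0$. If the base is a projective plane or a Klein bottle, then $b_1(Z)$ is $0$ or $1$ respectively, and the torsion of $H_1(Z)$ has order $4\prod\alpha_i$. For all other bases, $b_1(Z)\ge2$.

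\begin{prop}\label{obstruction}
Let $X$ be the exterior of a two-component link in $S^3$, with boundary tori $T_0$ and $T_1$. Let $r$ be a slope on $T_0$ such that $N=X(r)$ is hyperbolic. Then there is no double covering $\pi:X\to N$ which maps each $T_i$ homeomorphically to $\partial N=T_1$ and induces $\pm\mathrm{id}$ on $H_1(T_1)$.
\end{prop}

\begin{proof}
Suppose that $\pi$ exists. Put $r_1=\pi_*(r)$ and $Z=N(r_1)=X(r,r_1)$, and let $C\subset Z$ be the core of the solid torus attached to $T_1$. Then $\pi$ extends to a double covering $f:Z\to Z$ which maps $C$ homeomorphically to itself. It preserves orientation, since it does so on $T_1$.

First, $Z$ is irreducible. Otherwise, choose a homotopically essential embedded sphere $S$ which meets $C$ transversely in the least possible number $m$ of points. Then $m>0$, because $N$ is aspherical. The preimage $f^{-1}(S)$ consists of two homotopically essential spheres which together meet $C$ in $m$ points. One of them contradicts the choice of $S$. Thus $Z$ is of type (a), (b) or (c).

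Next we compute homology. Let $\mu_i,\lambda_i$ be the meridians and longitudes of the link, let $w$ be its linking number, and write $r=p\mu_0+q\lambda_0$. Then
\[
H_1(N)=\langle\mu_0,\mu_1\mid p\mu_0+qw\mu_1\rangle,\qquad H_1(N)/H_1(T_1)\cong\zz/\gcd(p,w).
\]
Since $H_1(X)$ is generated by boundary classes, the index two subgroup $\pi_*H_1(X)$ equals the image of $H_1(T_1)$. Hence $\gcd(p,w)=2$ and $H_1(N)\cong\zz\oplus\zz/2$.

\smallskip
\emph{Case 1: $w=0$.} Here $p=\pm2$. The class $\pi_*\lambda_0$ is primitive and null-homologous in $N$, so it is $\pm\lambda_1$. Therefore $r_1\cdot\lambda_1=\pm2$, and $|H_1(Z)|=4$. This excludes types (a) and (b).

In type (c), a projective plane base has cone points, so $|H_1(Z)|>4$. A sphere base has $e\neq0$, so it is Euclidean, with cone orders $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ or $(2,2,2,2)$. Then $|H_1(Z)|\geq\prod\alpha_i/\mathrm{lcm}(\alpha_i)\ge6$. In each case we have a contradiction.

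\smallskip
\emph{Case 2: $w\neq0$.} Let $\varphi$ generate $H^1(N;\zz)$. The classes $\pi^*\varphi$ and $\varphi|_X$ agree up to a sign $\epsilon$ on $T_1$. Since $H_1(T_1;\qq)\to H_1(X;\qq)$ is an isomorphism, $\pi^*\varphi=\epsilon\,\varphi|_X$. Evaluating on $r$ gives $\varphi(r_1)=0$. So $\varphi$ extends to a generator of $H^1(Z;\zz)\cong\zz$ with $f^*\varphi=\epsilon\varphi$, and the torsion of $H_1(Z)$ has order at most two.

By the list above, $Z$ fibers over $S^1$. The fiber group is $\Lambda=\ker\varphi\subset\pi_1(Z)$, and $f_*$ maps it isomorphically onto a subgroup of itself of index two. Hence the fiber is a torus. Let $A\in SL(\Lambda)$ be the monodromy and let $P=f_*|_\Lambda$. Then
\[
PA=A^\epsilon P,\qquad \epsilon\det P=2 .
\]
Since $A$ preserves the index two sublattice $P\Lambda$, its trace is even. The torsion of $H_1(Z)$ has order $|2-\tr A|$, so $\tr A$ is $4$ or $0$.

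Suppose that $\tr A=4$. Identify $\Lambda\otimes\qq$ with $\qq(\sqrt3)$ so that $A$ is multiplication by $2+\sqrt3$. Then $P$ is multiplication by some $\xi$, followed by Galois conjugation if $\epsilon=-1$. In either case the norm of $\xi$ is $\epsilon\det P=2$. But $x^2-3y^2=2z^2$ has no nonzero integer solution, as reduction modulo $3$ shows.

Suppose that $\tr A=0$. Then $Z$ is flat, and we may take $\Lambda=\zz[i]$, acting by translations on the first factor of $\cc\times\rr$. Since $H_1(Z)\cong\zz\oplus\zz/2$ and $H_1(Z)/[C]\cong\zz/2$, we have $\varphi(C)=\pm1$. So $C$ is represented by a screw motion $\gamma$ with a vertical axis and angle $\pm\pi/2$. Choose $R$ so that the component of the preimage of $C$ preserved by $\gamma$ lies within distance less than $R$ of the axis.

The covering $f^m$ maps $C$ homeomorphically to $C$. It corresponds to a subgroup of index $2^m$ containing $\gamma$, which must be $\langle\gamma,(1+i)^m\Lambda\rangle$. For large $m$, the $R$-neighborhood of the axis therefore descends to an embedded solid torus $V$ in the domain of $f^m$. Thus $C\subset V\subset Z$, with $C$ of winding number one in $V$, and the exterior of $V$ is a once-punctured torus bundle with periodic monodromy. The torus $\partial V$ is incompressible in $N$, so it is boundary parallel. But then $N$ is homeomorphic to the exterior of $V$, which is Seifert fibered. This contradiction completes the proof.
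\end{proof}

\section{Crossing circles and their fillings}

\subsection{Nondegenerate systems}

Let $K\subset S^3$ be a knot. A \emph{system of crossing circles} for $K$ is a link $c_1\cup\dots\cup c_k$, with $k\geq 1$, whose components bound disjoint disks $D_1,\dots,D_k$, each meeting $K$ transversely in two points. Let $X$ be the exterior of $K\cup c_1\cup\dots\cup c_k$. Its boundary tori are $T_0$ around $K$ and $T_i$ around $c_i$, with meridians $\mu_i$ and longitudes $\lambda_i$.

If $N$ is $X$ or $X(r)$, where $r$ is a slope on $T_0$, and $\nn=(n_1,\dots,n_k)\in\zz^k$, we write $N[\nn]$ for the result of filling each $T_i$ along $\mu_i+n_i\lambda_i$. Thus $X[\nn]$ is the exterior of a knot $K_\nn\subset S^3$, obtained by inserting $|n_i|$ full twists at $D_i$. Its meridian is $\mu_0$, and its nontrivial surgeries are the manifolds $X(r)[\nn]$ with $r\ne\pm\mu_0$. We write $\nn\to\infty$ to mean that $\min_i|n_i|\to\infty$.

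\begin{defin}
Let $L_i$ be the link obtained by cutting $K$ along $D_i$ and joining the two ends on each side of $D_i$ by an arc parallel to $D_i$. Let $W_i$ be the exterior of $L_i\cup\bigcup_{l\neq i}c_l$. The system is \emph{nondegenerate} if each $W_i$ is irreducible and is not a solid torus.
\end{defin}

Recall that a \emph{twist region} of a diagram is a maximal chain of bigons, or a crossing adjacent to no bigon. A diagram is \emph{twist-reduced} if any two crossings which lie between the same pair of opposite regions belong to the same twist region. Every hyperbolic alternating knot has a reduced, prime, twist-reduced alternating diagram \cite{Me,La2}.

\begin{lem}\label{alternating}
In such a diagram of a hyperbolic knot $K$, let $c_1,\dots,c_k$ encircle distinct twist regions, each with at least two crossings. Then this system is nondegenerate.
\end{lem}

\begin{proof}
Fix $i$, and choose the checkerboard graph $G$ in which the $i$th twist region is a family of parallel edges, joining vertices $u$ and $v$. The graph $G$ has no loops or bridges, and no other edge joins $u$ to $v$. The link $L_i$ has a connected alternating diagram whose graph $G'$ is obtained by deleting these edges and identifying $u$ with $v$. So $G'$ has no loops or bridges. It has at least one edge, since $K$ is not a $(2,q)$ torus knot. The determinant of $L_i$ is the number of spanning trees of $G'$, which is at least two. Hence $L_i$ is neither split nor the unknot.

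If $W_i$ were reducible, some $c_l$ with $l\neq i$ would be split from $L_i$, and twisting along it would not change $L_i$. But lengthening the $l$th twist region by a full twist repeatedly doubles or subdivides an edge of $G'$. This strictly increases the number of spanning trees, a contradiction.
\end{proof}

\subsection{Hyperbolicity of the limits}

In this subsection we fix a nondegenerate system, and let $N$ be either $X$ or $X(r)$ with $r\neq\pm\mu_0$. For $i\geq1$, let $N(\lambda_i)$ be the result of filling only $T_i$, along $\lambda_i$.

\begin{lem}\label{zero}
The manifold $N(\lambda_i)$ is irreducible, has incompressible boundary, and is not a lens space.
\end{lem}

\begin{proof}
In $X(\lambda_i)$, the twice-punctured disk $D_i$ caps off to an annulus $B$ whose boundary consists of two meridians on $T_0$. Let $V$ be a regular neighborhood of $B\cup T_0$. It is fibered by circles parallel to $\mu_0$, over a pair of pants or a once-punctured M\"obius band. The closure of its complement is homeomorphic to the result of cutting along $B$, which is $W_i$.

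Filling $T_0$ along $r\ne\pm\mu_0$ turns $V$ into a Seifert fibered space over an annulus or a M\"obius band, with at most one cone point. So in either case $N(\lambda_i)$ is the union of two irreducible manifolds with incompressible boundary, glued along at least one torus.
\end{proof}

The next proposition says that twisting cannot make an essential torus or annulus of $N$ disappear. For $N=X$ and alternating $K$, the conclusion is a theorem of C.~Adams \cite{Ad}.

\begin{prop}\label{limit}
If $N[\nn]$ is hyperbolic along some sequence $\nn\to\infty$, then $N$ is hyperbolic.
\end{prop}

\begin{proof}
Throughout, $\nn$ is a late term of the sequence. We first show that $N$ is irreducible. A nonseparating sphere would persist in $N(\lambda_1)$, so suppose that $N=N_1\#N_2$ with neither summand equal to $S^3$. If $N_a$ contains some $T_i$ with $i\geq1$, then $N_a(\lambda_i)=S^3$ by Lemma~\ref{zero}. So $N_a$ is a knot exterior with meridian $\lambda_i$, and its filling along $\mu_i+n_i\lambda_i$ has nontrivial first homology. If $N_a$ contains no such $T_i$, it is unaffected by the filling. Hence $N[\nn]$ is a nontrivial connected sum, which is impossible.

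Since $N$ has a hyperbolic filling, it is not Seifert fibered. In particular its boundary is incompressible. Suppose that it is not hyperbolic, so that its JSJ decomposition contains at least one torus. For each piece $S$, let $\hat S\subset N[\nn]$ be the result of filling those $T_i$, $i\ge 1$, which lie in $S$.

If $S$ is hyperbolic, then so is $\hat S$, by Theorem~\ref{thurston}. If $S$ is Seifert fibered, fix a fibration. It extends to $\hat S$, and the core of the solid torus attached to $T_i$ is an exceptional fiber unless the fiber slope on $T_i$ is $\lambda_i$. We observe:
\begin{itemize}
\item[$(*)$] If the fiber slope on $T_i\subset S$ is $\lambda_i$, then $S$ has no exceptional fiber and contains no other component of $\partial N$.
\end{itemize}
Indeed, a vertical annulus from $T_i$ to another component of $\partial N$ would cap off to a compressing disk in $N(\lambda_i)$. A vertical annulus from $T_i$ to itself, cutting off one exceptional fiber, would cap off to a sphere bounding a punctured lens space. Both contradict Lemma~\ref{zero}.

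No $\hat S$ is a solid torus. Otherwise the base of $S$ would be a disk with $m$ holes and $m'$ cone points, where $m+m'\geq2$ because $S$ is neither a solid torus nor $T^2\times I$. The base of $\hat S$ has at most one cone point, so some $T_i\subset S$ has fiber slope $\lambda_i$. Then $(*)$ gives $m=1$ and $m'=0$, a contradiction.

Similarly, if $N=X$ and $S$ contains $T_0$, then $\hat S$ is not $T^2\times I$. For in that case $S$ would contain some $T_i$ with fiber slope $\lambda_i$, contrary to $(*)$.

It follows that the JSJ tori of $N$ remain incompressible in $N[\nn]$ and are not boundary parallel there. This contradicts the hyperbolicity of $N[\nn]$.
\end{proof}

\section{Proof of the conjecture for almost all alternating knots}

Our main result on knots in $S^3$ is the following.

\begin{thm}\label{main}
Only finitely many hyperbolic alternating knots $K$ admit distinct slopes $r,r'\in\qq$ and a covering map $S^3_{r'}(K)\to S^3_r(K)$ of degree greater than one.
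\end{thm}

Here is the plan. Knots with many twist regions have no short slopes, and known volume estimates dispose of them. Any infinite set of the remaining knots contains a sequence obtained by twisting along a fixed system of crossing circles. (The same division is used in \cite{IM} to study exceptional surgeries.) For such a sequence we pass to a limiting covering of cusped manifolds, and show that it must be of the kind excluded by Proposition~\ref{obstruction}. We carry out this last step first.

\begin{thm}\label{twisting}
Fix a knot with a nondegenerate system of crossing circles, and a sequence $\nn\to\infty$ along which $K_\nn$ is hyperbolic. Then, for all but finitely many terms, there is no covering of degree greater than one between two hyperbolic surgeries on $K_\nn$.
\end{thm}

\begin{proof}
Suppose that for infinitely many $\nn$ there is a covering
\[
Y'_\nn=X(r'_\nn)[\nn]\longrightarrow Y_\nn=X(r_\nn)[\nn]
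\]
of hyperbolic manifolds, of degree $d_\nn\geq2$. We pass to subsequences without further comment.

By Proposition~\ref{limit}, $X$ is hyperbolic, so $d_\nn\vol(Y_\nn)=\vol(Y'_\nn)<\vol(X)$. Volumes of hyperbolic $3$-manifolds are bounded away from zero, so we may assume that $d_\nn=d$ is constant. The slopes $r_\nn$ cannot diverge, since then $\vol(Y_\nn)$ would tend to $\vol(X)$. So we may assume that $r_\nn=r$ is constant. By Proposition~\ref{limit}, $N=X(r)$ is hyperbolic.

We may also assume that $r'_\nn$ either is a constant $r'$ or diverges. Put $X'=X(r')$ in the first case and $X'=X$ in the second. In both cases $X'$ is hyperbolic, and Lemma~\ref{drill} provides a $d$-fold covering $\pi:X'\to N$ which respects the filling classes.

\smallskip
\emph{Step 1: The action on the boundary tori.} Say that $\pi$ maps $T_i$ to $T_{\sigma(i)}$ with degree $e_i$. For $i\geq1$ we have
\begin{equation}\label{slopes}
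\pi_*(\mu_i+n_i\lambda_i)=\pm\bigl(\mu_{\sigma(i)}+n_{\sigma(i)}\lambda_{\sigma(i)}\bigr),
\end{equation}
and we may take the signs to be independent of $\nn$. The coefficient of $\mu_{\sigma(i)}$ on the right is bounded while $|n_i|\to\infty$. Hence this coefficient is $0$ in $\pi_*\lambda_i$ and $\pm1$ in $\pi_*\mu_i$. It follows that $\pi_*\lambda_i=\pm e_i\lambda_{\sigma(i)}$, and that
\[
|n_{\sigma(i)}|=e_i|n_i|+O(1).
\]
The map $\sigma:\{1,\dots,k\}\to\{1,\dots,k\}$ has a periodic orbit. Going once around it, we see that $e_i=1$ for every $i$ in the orbit. Since $d>1$, each torus of $\partial N$ in this orbit has more than one preimage.

Consequently $X'$ has more than $k$ boundary tori, and so $X'=X$. It has exactly $k+1$ of them, so exactly one torus of $\partial N$, say $T_1$, has two preimages, and the periodic orbit is $\{1\}$. Thus $T_1$ is covered by $T_1$ with degree $1$ and by one other torus with degree $d-1$. Every other torus of $\partial N$ has connected preimage.

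\smallskip
\emph{Step 2: The degree is two.} Extend $\pi$ to a covering $\bar\pi:Y'_\nn\to Y_\nn$, and let $\rho:\pi_1(Y_\nn)\to S_d$ be its monodromy. Let $\gamma_1,\dots,\gamma_k\subset Y_\nn$ be the cores of the solid tori attached to $\partial N$. By Step~1, $\rho(\gamma_1)$ has cycle type $(1,d-1)$, and each other $\rho(\gamma_i)$ is a $d$-cycle.

Let $\kappa\subset Y'_\nn$ be the core of the solid torus attached to $T_0$. It covers $\gamma_{\sigma(0)}$ with degree $d-1$ if $\sigma(0)=1$, and with degree $d$ otherwise. In both cases this degree is the order of $\rho(\gamma_{\sigma(0)})$, so $\rho(\bar\pi_*\kappa)=1$.

Now $\kappa$ normally generates $\pi_1(Y'_\nn)$, because killing it kills the meridian of the knot $K_\nn\subset S^3$. Hence $\rho$ is trivial on all of $\bar\pi_*\pi_1(Y'_\nn)$, which means that $\bar\pi$ is a regular covering. All cycles of $\rho(\gamma_1)$ then have the same length, and so $d=2$.

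\smallskip
\emph{Step 3: There is only one crossing circle.} We may now regard $\rho$ as a homomorphism $H_1(Y_\nn)\to\zz/2$. In $H_1(X)$ the class $\lambda_i$ equals $0$ or $\pm2\mu_0$, so $\rho(\lambda_i)=0$. Since $\lambda_i$ meets the filling class once, it is homotopic to $\gamma_i$, up to orientation. So every $\gamma_i$ has two preimages, and Step~1 forces $k=1$.

We have arrived at a double covering $\pi:X\to X(r)$ of degree one on each of $T_0$ and $T_1$. Equation~(\ref{slopes}), applied to two values of $n_1$, shows that $\pi$ induces $\pm\mathrm{id}$ on $H_1(T_1)$. This contradicts Proposition~\ref{obstruction}.
\end{proof}

To deduce Theorem~\ref{main} we quote three results. Lengths of slopes are measured on the boundaries of disjoint embedded horoball cusp neighborhoods.

\begin{itemize}
\item[(A)] (\cite[Theorem 1.1]{FKP}) If a hyperbolic manifold $M$ is filled along slopes of length at least $\ell>2\pi$, the result is hyperbolic, with volume at least $(1-(2\pi/\ell)^2)^{3/2}\vol(M)$. For $\ell\geq11$ this exceeds $\frac12\vol(M)$.
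\item[(B)] (M.~Lackenby and Purcell \cite[Theorem 1.1]{LP}) There is a constant $a>0$ with the following property. If a hyperbolic knot has a prime, twist-reduced alternating diagram with $t$ twist regions, then its maximal cusp has volume at least $a(t-2)$.
\item[(C)] (K.~Ichihara and H.~Masai \cite{IM}) A hyperbolic alternating knot which is not a twist knot has at most one slope in $\qq$ with a non-hyperbolic surgery. (This is read off from their classification of exceptional surgeries.)
\end{itemize}

We also need the following lemma, which is proved in Section~5.

\begin{lem}\label{twistknots}
Only finitely many hyperbolic twist knots have two non-hyperbolic surgeries, along distinct slopes in $\qq$, of which one covers the other.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are infinitely many such knots. The two surgeries are either both hyperbolic or both non-hyperbolic. By (C) and Lemma~\ref{twistknots}, the second alternative occurs for only finitely many knots, which we discard. Choose a reduced, prime, twist-reduced alternating diagram for each of the others.

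The meridian of a hyperbolic knot has length at most $6$ \cite{Ag,La}, and the boundary of a cusp has area twice its volume. So by (B), every other slope has length at least $a(t-2)/3$. When this is at least $11$, statement (A) shows that all nontrivial surgeries have volume strictly between one half of the volume of the knot exterior and its full volume. No one of them can then nontrivially cover another. Hence the number $t$ of twist regions is bounded.

There are finitely many ways to connect a bounded number of twist regions in the plane. So there is a sequence of distinct counterexamples whose diagrams differ only in the lengths of their twist regions. We may arrange that each length either is constant, or tends to infinity with constant parity and is always at least two. Encircle the regions of the second kind, in the first diagram, by crossing circles. This system is nondegenerate by Lemma~\ref{alternating}, and our knots have the form $K_\nn$ with $\nn\to\infty$. This contradicts Theorem~\ref{twisting}.
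\end{proof}

The signs of the $n_i$ play no role in Theorem~\ref{twisting}, so we also obtain a result for non-alternating knots. As usual, each individual twist region is assumed to alternate.

\begin{cor}\label{twisted}
There is a constant $c$ with the following property. If a hyperbolic knot has a prime, twist-reduced diagram with at least two twist regions, each containing at least $c$ crossings, then it satisfies Boyle's conjecture.
\end{cor}

\begin{proof}
Otherwise there is a sequence of counterexamples in which the lengths of all twist regions tend to infinity. Encircle every twist region, and let $X$ be the exterior of the resulting link. By \cite[Theorem 3.10]{FP}, $X$ is hyperbolic and has disjoint cusp neighborhoods on which each non-meridional slope of the knot has length at least the number $t$ of twist regions, and the filling slope of each crossing circle has length at least the number of crossings in its region. By (A), applied to $X$, we must have $t\leq10$ for all late terms.

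So we may assume that the knots are $K_\nn$, with $\nn\to\infty$, for one system of crossing circles. By adding full twists, we may take the diagram of $K$ itself to be alternating. Then $K$ is hyperbolic \cite{Me}, and the system is nondegenerate by Lemma~\ref{alternating}. By Theorem~\ref{twisting}, the two surgeries in question are eventually non-hyperbolic. By Theorem~\ref{thurston}, we may then assume that their slopes $r\neq r'$ on $T_0$ are constant, and that $X(r)$ and $X(r')$ are not hyperbolic.

Proposition~\ref{limit} now shows that $X(r)[\nn]$ and $X(r')[\nn]$ are non-hyperbolic for \emph{every} $\nn$ with $\min_i|n_i|$ large. Choose such an $\nn$ for which the diagram of $K_\nn$ is alternating. This knot is hyperbolic, and by the flyping theorem \cite{MT} it is not a twist knot, since each of its twist regions has more than two crossings. This contradicts (C).
\end{proof}

\section{Twist knots and exceptional surgeries}

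Up to mirror image, the twist knots are the knots $J_n$ obtained by $1/n$ surgery on one component of the Whitehead link. We normalize so that $J_1$ is the right-handed trefoil and $J_{-1}$ is the figure-eight knot. For $|n|\geq2$, the non-hyperbolic surgeries on $J_n$ with slope in $\qq$ are the following \cite{BW,MP}.

\begin{center}
\begin{tabular}{c|l|c}
$r$ & $S^3_r(J_n)$ & $\alpha_r$\\ \hline
$0$ & Seifert piece over an annulus with a cone point of order $\alpha_0$, self-glued & $|n|$\\
$1$ & Seifert fibered over $S^2(2,3,\alpha_1)$ & $|6n-1|$\\
$2$ & Seifert fibered over $S^2(2,4,\alpha_2)$ & $|4n-1|$\\
$3$ & Seifert fibered over $S^2(3,3,\alpha_3)$ & $|3n-1|$\\
$4$ & Seifert piece over $D^2(2,\alpha_4)$ and a twisted $I$-bundle over the Klein bottle & $|2n-1|$
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma \ref{twistknots}]
Let $|n|\geq5$. The geometric decomposition of each manifold in the table has exactly one piece with a hyperbolic base orbifold. That orbifold has exactly one cone point of order greater than $4$, and its order is $\alpha_r$.

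Geometric decompositions lift to finite covers, and a Seifert fibration over a hyperbolic orbifold is unique. So a covering $S^3_{r'}(J_n)\to S^3_r(J_n)$ induces a covering of these base orbifolds. The order of a cone point divides the order of its image, and therefore $\alpha_{r'}$ divides $\alpha_r$.

On the other hand, $\gcd(n,an-1)=1$, and $\gcd(an-1,a'n-1)$ divides $a-a'$. Hence $\gcd(\alpha_r,\alpha_{r'})\leq4<\alpha_{r'}$ whenever $r\neq r'$, and there is no such covering.
\end{proof}

\section{Directions for further work}

The most immediate problem is to remove the finite set of possible exceptions from Theorem~\ref{main}. The effective methods used for cosmetic surgeries in \cite{FPS} might replace Lemma~\ref{drill}, but the known constant in (B) is far too small for a computer search.

A second problem is to prove that only finitely many counterexamples lie below any given volume. The limit is then an arbitrary cusped manifold, and Proposition~\ref{limit} is no longer available. Two of the cusps might become parallel in $X(r)$, or one might become a cable. Either possibility would change the degree count in Step~1 of the proof of Theorem~\ref{twisting}.

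Finally, we do not know whether Theorem~\ref{examples} holds in every degree, or whether $M$ can be the exterior of a knot in an integer homology sphere. An example of the latter kind would show that a proof of Boyle's conjecture has to use more about $S^3$ than its homology.

\end{document}
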